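\documentclass[11pt,a4paper]{article}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\capp}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{Polyharmonic eigenvalues in domains with small holes:\\ a short proof by orthogonal projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Felli and Romani on the eigenvalues of $(-\Delta)^m$ in a bounded domain with a small Dirichlet hole. The expansion of a simple eigenvalue in terms of capacity is obtained by enclosing the perturbed Green operator between two diagonal quadratic forms. For a hole shrinking to a point, a fixed cut-off function moves the capacity to the whole space, where it scales exactly. No perturbed eigenfunction is estimated and no limit of rescaled potentials is taken. Dirichlet and Navier conditions on the outer boundary are handled by the same argument, so the Navier expansion, proved by Felli and Romani for $m=2$, holds for every $m$.
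\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^N$ be a smooth bounded domain and let $m\ge2$. This paper is concerned with the eigenvalues of
\begin{equation}\label{eq:pb}
\begin{cases}
(-\Delta)^mu=\lambda u&\text{in }\Omega\setminus K,\\
u=\partial_nu=\dots=\partial_n^{m-1}u=0&\text{on }\partial K,
\end{cases}
\end{equation}
where $K\subset\Omega$ is a small compact set. On $\partial\Omega$ we impose either the Dirichlet conditions $u=\partial_nu=\dots=\partial_n^{m-1}u=0$ or the Navier conditions $u=\Delta u=\dots=\Delta^{m-1}u=0$.

For the Laplacian, the shift of a simple eigenvalue is asymptotic to a capacity of the hole weighted by the eigenfunction \cite{Courtois,AFHL}, and this capacity was computed by blow-up in \cite{FNO}. Felli and Romani \cite{FR} established both results for problem \eqref{eq:pb}. Their proof of the first one passes through the convergence of the spectra and an estimate of the perturbed eigenfunction. For the second one they take weak limits of rescaled capacitary potentials. Under Navier conditions they identify the limit by means of a Hardy--Rellich inequality, which confines them to $m=2$; higher orders are posed as an open problem in \cite[Section 5]{FR}.

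The first result has since been recovered from an abstract theorem by Bisterzo and Siclari \cite{BS}. Multiple eigenvalues are treated in an abstract setting in \cite{BORS}, and for the Laplacian in \cite{ALM}. These works start from the convergence of the spectra, and the proofs in \cite{BS,ALM} then estimate the projection of an approximate eigenfunction onto the perturbed eigenspace. We know of no later proof of the second result, and of no treatment of its Navier version for $m\ge3$.

Here all the main theorems of \cite{FR} are derived from one fact: the orthogonal projection which defines the capacity tends to zero in norm once it is composed with a compact operator. Applied to the Green operator, this gives the eigenvalue expansion. Applied to the commutator of $\nabla^m$ with a cut-off function, it shows that the leading term of the capacity depends neither on $\Omega$ nor on the conditions on $\partial\Omega$. The rest is a change of variables.

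Several ingredients are known. The compactness fact is an operator form of \cite[Lemma A.1]{AFHL} and \cite[Lemma 3.3]{FR}, and the competitor in Lemma \ref{lem:product} comes from the proof of \cite[Theorem 1.1]{FR}. Writing the perturbed Green operator as a projection of the unperturbed one is classical in the Rayleigh--Ritz method, where estimates of the same nature as Theorem \ref{thm:expansion} are known \cite{BO,KO}. For Hilbert space approaches to domain perturbation see \cite{Noll,Kozlov}. Comparison with a block diagonal form is a familiar device of matrix perturbation theory; see \cite{Mathias} for related bounds. No result of these papers is used in our proofs.

\paragraph{Notation.} We write $(\cdot,\cdot)$ and $\|\cdot\|_2$ for the scalar product and the norm of $L^2$. We set $\nabla^m=\Delta^{m/2}$ for even $m$ and $\nabla^m=\nabla\Delta^{(m-1)/2}$ for odd $m$. A \emph{cut-off} for a compact set is a function of class $C_0^\infty$ in the domain at hand, with values in $[0,1]$, which equals $1$ near that set. Statements of \cite{FR} are numbered as in its arXiv version of October 2022.

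\subsection{Functional setting}\label{sec:setting}

Let $V=H^m_0(\Omega)$ in the Dirichlet case and $V=H^m_\vartheta(\Omega)$ in the Navier case. These are the closures in $H^m(\Omega)$ of
\[
C_0^\infty(\Omega)\qquad\text{and}\qquad\{u\in C^m(\overline\Omega):\ \Delta^ju=0\text{ on }\partial\Omega\text{ for }0\le j<m/2\},
\]
respectively. On both, $\|\nabla^m\cdot\|_2$ is equivalent to the norm of $H^m(\Omega)$, see \cite[Theorem 2.2]{GGS} and \cite{GGS2}. For $N>2m$, let $\D=D^{m,2}_0(\R^N)$ be the completion of $C_0^\infty(\R^N)$ in the norm $\|\nabla^m\cdot\|_2$. By the Sobolev inequalities, $\D$ embeds continuously in $H^m_{loc}(\R^N)$.

The letters $X$ and $Y$ stand for any of these three Hilbert spaces, with the scalar product $(u,v)_X=\int\nabla^mu\cdot\nabla^mv$. Each of them contains $H^m_0(\Omega)$ isometrically. For a compact subset $K$ of the underlying domain we set
\[
X_K=\overline{\{u\in X:\ u=0\text{ near }K\}},\qquad P_K=\text{the orthogonal projection of $X$ onto }X_K^\perp .
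\]
In \cite{FR} the closure is taken of regular functions vanishing near $K$. The resulting space is the same. Indeed, if $u=0$ near $K$ and $u_n\to u$ with $u_n$ regular, then $(1-\zeta)u_n\to u$ for any cut-off $\zeta$ for $K$ with $\zeta u=0$.

The \emph{capacity} of $K$ with weight $h\in X$ is
\begin{equation}\label{eq:cap}
\capp_X(K,h)=\min\{\|f\|_X^2:\ f-h\in X_K\}=\dist(h,X_K)^2=\|P_Kh\|_X^2 .
\end{equation}
It depends only on the values of $h$ near $K$. It therefore extends to any $h$ of class $H^m$ near $K$, by replacing $h$ with $\eta h$ for a cut-off $\eta$. We write $\capp_X(K)=\capp_X(K,1)$.

An eigenpair of \eqref{eq:pb} consists of $\lambda\in\R$ and $u\in V_K\setminus\{0\}$ such that $(u,\varphi)_V=\lambda(u,\varphi)$ for all $\varphi\in V_K$. The eigenvalues, in increasing order and with multiplicity, are denoted by $\lambda_j(\Omega\setminus K)$, $j\ge1$. For $K=\emptyset$ we write $\lambda_j$, and we let $(u_j)$ be a corresponding orthonormal basis of $L^2(\Omega)$. By elliptic regularity, each $u_j$ belongs to $C^m(\overline\Omega)$ and is analytic in $\Omega$, see \cite[Section 2.5]{GGS} and \cite{John}.

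\subsection{Main results}

All four statements hold for every $m\ge2$ and for both choices of $V$. The first one contains \cite[Theorem 1.1]{FR}, where the bound is $C\capp_V(K)^{1/2}$.

\begin{thm}\label{thm:stability}
Let $j\ge1$, and in the Navier case fix a compact set $K_0\subset\Omega$. There are $\delta,C>0$ such that
\[
0\le\lambda_j(\Omega\setminus K)-\lambda_j\le C\capp_V(K)
\]
for all compact $K\subset\Omega$ with $\capp_V(K)<\delta$ and, in the Navier case, $K\subset K_0$.
\end{thm}

Compact sets $K_\eps$ are said to \emph{concentrate} to a compact set $K$ if each neighbourhood of $K$ contains $K_\eps$ for all small $\eps>0$. The next statement is \cite[Theorem 1.2]{FR}.

\begin{thm}\label{thm:expansion}
Let $\lambda_J$ be simple, and let $K_\eps\subset\Omega$ concentrate to a compact set $K\subset\Omega$ with $\capp_V(K)=0$. Then
\[
\lambda_J(\Omega\setminus K_\eps)=\lambda_J+(1+o(1))\capp_V(K_\eps,u_J)\qquad\text{as }\eps\to0 .
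\]
\end{thm}

Now let $N>2m$ and $0\in\Omega$. Denote by $U_0$ the first nonzero homogeneous term in the Taylor series of $u_J$ at $0$, and by $\gamma$ its degree. Taylor's formula gives
\begin{equation}\label{eq:taylor}
U_\eps:=\eps^{-\gamma}u_J(\eps\,\cdot)\to U_0\qquad\text{in }C^m_{loc}(\R^N).
\end{equation}
We consider compact sets $K_\eps$ whose dilations $\cK_\eps=\eps^{-1}K_\eps$ satisfy the two hypotheses of \cite[Section 4]{FR}:
\begin{itemize}
\item[(M1)] all the sets $\cK_\eps$, $0<\eps<1$, lie in one compact set $M\subset\R^N$;
\item[(M2)] for some compact $\cK\subset\R^N$, the spaces $\D_{\cK_\eps}$ converge to $\D_\cK$ in the sense of Mosco. That is, (i) if $\eps_n\to0$, $v_n\in\D_{\cK_{\eps_n}}$ and $v_n\rightharpoonup v$ in $\D$, then $v\in\D_\cK$; and (ii) every $v\in\D_\cK$ is the strong limit of a family $v_\eps\in\D_{\cK_\eps}$.
\end{itemize}
Both hold trivially when $K_\eps=\eps\cK$.

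\begin{thm}\label{thm:capacity}
Let $N>2m$ and $0\in\Omega$, and assume {\rm(M1)--(M2)}. Then, whether or not $\lambda_J$ is simple,
\[
\capp_V(K_\eps,u_J)=\eps^{N-2m+2\gamma}\big(\capp_\D(\cK,U_0)+o(1)\big)\qquad\text{as }\eps\to0 .
\]
\end{thm}

\begin{thm}\label{thm:main}
If in addition $\lambda_J$ is simple, then
\[
\lambda_J(\Omega\setminus K_\eps)=\lambda_J+\eps^{N-2m+2\gamma}\big(\capp_\D(\cK,U_0)+o(1)\big)\qquad\text{as }\eps\to0 .
\]
\end{thm}

In the Dirichlet case, and in the Navier case with $m=2$, these are Theorems 1.3--1.6 of \cite{FR} together with their general versions, Theorems 4.4--4.7. The Navier case with $m\ge3$ answers the first open problem of that paper.

Section \ref{sec:cap} contains three elementary lemmas. Theorems \ref{thm:stability} and \ref{thm:expansion} are proved in Section \ref{sec:eig}, and Theorems \ref{thm:capacity} and \ref{thm:main} in Section \ref{sec:point}.

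\section{Basic properties of the capacity}\label{sec:cap}

The first two lemmas provide sets $K$ with $X_K=X$.

\begin{lem}\label{lem:product}
Let $K\subset\Omega$ be compact, with $K\subset K_0$ in the Navier case. For $u\in V\cap C^m(\overline\Omega)$,
\[
\capp_V(K,u)\le C\|u\|_{C^m(\overline\Omega)}^2\capp_V(K),
\]
where $C$ depends only on $\Omega$, $m$ and, in the Navier case, the compact set $K_0\subset\Omega$. In particular, $\capp_V(K)=0$ implies $V_K=V$.
\end{lem}

\begin{proof}
Let $\theta\equiv1$ in the Dirichlet case, and let $\theta$ be a cut-off for $K_0$ in the Navier case. Multiplication by $\theta u$ maps $V$ into $H^m_0(\Omega)\subset V$ with norm at most $C\|u\|_{C^m}$. It preserves vanishing near $K$, so it maps $V_K$ into itself. Take a cut-off $\eta$ for $K$ and put $W=P_K\eta$. Then
\[
u-\theta uW=u(1-\theta\eta)+\theta u(\eta-W)\in V_K ,
\]
because the first summand vanishes near $K$ and $\eta-W\in V_K$. Hence $\capp_V(K,u)\le\|\theta uW\|_V^2$, which gives the inequality. If $\capp_V(K)=0$, the closed space $V_K$ thus contains the dense set $V\cap C^m(\overline\Omega)$.
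\end{proof}

\begin{lem}\label{lem:point}
If $N>2m$ and $0\in\Omega$, then $X_{\{0\}}=X$.
\end{lem}

\begin{proof}
Functions $u\in X$ of class $C^m$ near $0$ are dense. For such $u$ and a cut-off $\eta$ for $\{0\}$, the function $u-\eta(\cdot/r)u$ vanishes near $0$. By the Leibniz rule, $\|\eta(\cdot/r)u\|_X^2=O(r^{N-2m})\to0$ as $r\to0$.
\end{proof}

\begin{lem}\label{lem:compact}
Let $K_\eps$ concentrate to $K$, with $X_K=X$. Then $\|P_{K_\eps}A\|\to0$ for every compact operator $A$ from a Hilbert space into $X$.
\end{lem}

\begin{proof}
If $u$ vanishes near $K$, then $P_{K_\eps}u=0$ for small $\eps$. Such functions are dense in $X$, and $\|P_{K_\eps}\|\le1$. So $P_{K_\eps}\to0$ pointwise, and hence uniformly on compact subsets of $X$.
\end{proof}

\section{Stability and expansion of the eigenvalues}\label{sec:eig}

Let $G:L^2(\Omega)\to V$ be the Green operator, defined by $(Gf,\varphi)_V=(f,\varphi)$ for all $\varphi\in V$. It is the adjoint of the compact embedding of $V$ in $L^2(\Omega)$, so it is compact. We have $Gu_j=\mu_ju_j$ with $\mu_j=1/\lambda_j$.

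The operator $G_K=(I-P_K)G$ takes values in $V_K$ and satisfies $(G_Kf,\varphi)_V=(f,\varphi)$ for all $\varphi\in V_K$. It is therefore the Green operator of \eqref{eq:pb}. On $L^2(\Omega)$ it is compact, self-adjoint and nonnegative, and its positive eigenvalues are the numbers $1/\lambda_j(\Omega\setminus K)$. By the max--min principle,
\begin{equation}\label{eq:maxmin}
\frac1{\lambda_j(\Omega\setminus K)}=\max_{\substack{S\subset L^2(\Omega)\\ \dim S=j}}\ \min_{\substack{f\in S\\ \|f\|_2=1}}(G_Kf,f).
\end{equation}
Moreover $(G_Kf,f)=(G_Kf,Gf)_V=\|Gf\|_V^2-\|P_KGf\|_V^2$. Thus, for $f=\sum_if_iu_i$,
\begin{equation}\label{eq:key}
(G_Kf,f)=\sum_i\mu_if_i^2-\|P_KGf\|_V^2 .
\end{equation}

\subsection{Stability: proof of Theorem \ref{thm:stability}}

For a unit vector $f$ in the span of $u_1,\dots,u_j$, the Cauchy--Schwarz inequality and Lemma \ref{lem:product} give
\[
\|P_KGf\|_V^2\le\sum_{i\le j}\mu_i^2\capp_V(K,u_i)\le C\capp_V(K).
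\]
By \eqref{eq:maxmin} and \eqref{eq:key},
\[
\mu_j-C\capp_V(K)\le\frac1{\lambda_j(\Omega\setminus K)}\le\mu_j .
\]
If $C\capp_V(K)\le\mu_j/2$, this yields $0\le\lambda_j(\Omega\setminus K)-\lambda_j\le2C\lambda_j^2\capp_V(K)$.\qed

\subsection{The leading term: proof of Theorem \ref{thm:expansion}}

Put
\[
B=P_{K_\eps}G,\qquad\rho=\|B\|,\qquad b=\|Bu_J\|_V^2=\mu_J^2\capp_V(K_\eps,u_J)\le\rho^2 .
\]
By Lemmas \ref{lem:product} and \ref{lem:compact}, $\rho\to0$ as $\eps\to0$. We may thus assume that $\rho\le1$ and that $4\rho<|\mu_i-\mu_J|$ for all $i\ne J$.

Write $f=f_Ju_J+z$ with $z=\sum_{i\ne J}f_iu_i$. Expanding the square,
\begin{equation}\label{eq:square}
\big|\,\|Bf\|_V^2-bf_J^2\,\big|\le2\rho\sqrt b\,|f_J|\,\|z\|_2+\rho^2\|z\|_2^2\le\rho bf_J^2+2\rho\|z\|_2^2 .
\end{equation}
Hence \eqref{eq:key} gives $Q_-(f)\le(G_{K_\eps}f,f)\le Q_+(f)$, where
\[
Q_\pm(f)=(\mu_J-b\pm\rho b)f_J^2+\sum_{i\ne J}(\mu_i\pm2\rho)f_i^2 .
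\]
The $i$-th coefficient of either form is within $2\rho$ of $\mu_i$, so the coefficients are still nonincreasing in $i$. The $J$-th max--min value of such a diagonal form is its $J$-th coefficient. (The span of $u_1,\dots,u_J$ attains this value, and every $J$-dimensional subspace contains a unit vector orthogonal to $u_1,\dots,u_{J-1}$.) Therefore \eqref{eq:maxmin} yields
\[
(1-\rho)\,b\le\frac1{\lambda_J}-\frac1{\lambda_J(\Omega\setminus K_\eps)}\le(1+\rho)\,b .
\]
In particular $\lambda_J(\Omega\setminus K_\eps)=\lambda_J+O(\rho^2)$. Multiplying by $\lambda_J\,\lambda_J(\Omega\setminus K_\eps)$, we obtain
\[
\lambda_J(\Omega\setminus K_\eps)-\lambda_J=(1+O(\rho))\capp_V(K_\eps,u_J),
\]
which proves the theorem.\qed

\begin{remark}
The argument also covers an eigenvalue $\lambda_J=\dots=\lambda_{J+d-1}$ of multiplicity $d$. Choose the orthonormal basis of its eigenspace so that it diagonalizes the form $\capp_V(K_\eps,\cdot)$, with values $c_1(\eps)\le\dots\le c_d(\eps)$. In \eqref{eq:square}, replace $f_Ju_J$ by the component $e$ of $f$ in the eigenspace, and $bf_J^2$ by $\|Be\|_V^2$. The forms $Q_\pm$ remain diagonal with nonincreasing coefficients, and one gets $\lambda_{J+i-1}(\Omega\setminus K_\eps)=\lambda_J+(1+O(\rho))c_i(\eps)$ for $1\le i\le d$. Compare \cite{ALM,BORS}.
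\end{remark}

\section{Explicit expansions for holes shrinking to a point}\label{sec:point}

\subsection{Changing the ambient space}

The following comparison takes the place of the blow-up analysis. Recall that $X$ and $Y$ are any two of $H^m_0(\Omega)$, $H^m_\vartheta(\Omega)$ and, if $N>2m$, $\D$.

\begin{prop}\label{prop:local}
Let $K_\eps$ concentrate to a compact set $K\subset\Omega$ with $X_K=X$. There are numbers $\omega_\eps\to0$ such that, for all small $\eps$ and all $h\in H^m_{loc}(\Omega)$,
\[
\capp_Y(K_\eps,h)\le(1+\omega_\eps)^2\capp_X(K_\eps,h).
\]
\end{prop}

\begin{proof}
Fix in $\Omega$ a cut-off $\eta$ for $K$ and a cut-off $\chi$ for $\supp\eta$. For small $\eps$, $\eta$ is also a cut-off for $K_\eps$. Multiplication by $\chi$ maps $X$ boundedly into $H^m_0(\Omega)\subset Y$, and hence maps $X_{K_\eps}$ into $Y_{K_\eps}$. The commutator
\[
Rw=\nabla^m(\chi w)-\chi\nabla^mw
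\]
is a differential operator of order at most $m-1$, whose coefficients are smooth and compactly supported in $\Omega$. By Rellich's theorem, $R:X\to L^2$ is compact. With $P_{K_\eps}$ the projection in $X$, Lemma \ref{lem:compact} gives
\[
\omega_\eps:=\|RP_{K_\eps}\|=\|P_{K_\eps}R^*\|\to0 .
\]
Let $W=P_{K_\eps}(\eta h)$, so that $\|W\|_X^2=\capp_X(K_\eps,h)$. Since $\chi W-\eta h=\chi(W-\eta h)\in Y_{K_\eps}$, the function $\chi W$ is admissible for $\capp_Y(K_\eps,h)$. As $W=P_{K_\eps}W$,
\[
\capp_Y(K_\eps,h)^{1/2}\le\|\chi W\|_Y\le\|\chi\nabla^mW\|_2+\|RW\|_2\le(1+\omega_\eps)\|W\|_X .\qedhere
\]
\end{proof}

\subsection{Rescaling: proof of Theorems \ref{thm:capacity} and \ref{thm:main}}

By (M1), the sets $K_\eps$ concentrate to $\{0\}$. Lemma \ref{lem:point} allows us to apply Proposition \ref{prop:local} both with $(X,Y)=(V,\D)$ and with $(X,Y)=(\D,V)$. Hence
\begin{equation}\label{eq:transfer}
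\capp_V(K_\eps,u_J)=(1+o(1))\capp_\D(K_\eps,u_J).
\end{equation}

Let $\eta$ be a cut-off for $M\cup\cK$ in $\R^N$. For small $\eps$, $\eta(\cdot/\eps)$ is a cut-off for $K_\eps$ in $\Omega$. The dilation $f\mapsto\eps^{-\gamma}f(\eps\,\cdot)$ multiplies squared norms in $\D$ by $\eps^{2m-N-2\gamma}$. It maps $\D_{K_\eps}$ onto $\D_{\cK_\eps}$, and $\eta(\cdot/\eps)u_J$ to $\eta U_\eps$. So, by \eqref{eq:cap},
\begin{equation}\label{eq:scaling}
\capp_\D(K_\eps,u_J)=\eps^{N-2m+2\gamma}\dist(\eta U_\eps,\D_{\cK_\eps})^2 .
\end{equation}
By \eqref{eq:taylor}, $\eta U_\eps\to g:=\eta U_0$ in $\D$. The distance from a set is $1$-Lipschitz, and $\dist(g,\D_\cK)^2=\capp_\D(\cK,U_0)$. Theorem \ref{thm:capacity} therefore follows from \eqref{eq:transfer}, \eqref{eq:scaling} and
\begin{equation}\label{eq:mosco}
\dist(g,\D_{\cK_\eps})\to\dist(g,\D_\cK).
\end{equation}

If $K_\eps=\eps\cK$, the two sides of \eqref{eq:mosco} are equal. In general, (M2)(ii) applied to the point of $\D_\cK$ nearest to $g$ shows that the upper limit is at most $\dist(g,\D_\cK)$. Next, let $\eps_n\to0$ realize the lower limit, and let $v_n$ be the point of $\D_{\cK_{\eps_n}}$ nearest to $g$. Since $\|v_n\|_\D\le\|g\|_\D$, a subsequence converges weakly to some $v$, and $v\in\D_\cK$ by (M2)(i). Thus
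\[
\dist(g,\D_\cK)\le\|g-v\|_\D\le\lim_n\|g-v_n\|_\D .
\]
This proves \eqref{eq:mosco}, and with it Theorem \ref{thm:capacity}.

Finally, $\capp_V(\{0\})=0$ by Lemma \ref{lem:point}. Theorem \ref{thm:main} is then obtained by inserting Theorem \ref{thm:capacity} into Theorem \ref{thm:expansion}.\qed

\begin{remark}
The coefficient $\capp_\D(\cK,U_0)$ vanishes exactly when $\eta U_0\in\D_\cK$. Elements of $\D_\cK$ vanish a.e.\ on $\cK$, and $U_0$ is a nonzero polynomial. So the coefficient is positive whenever $\cK$ has positive measure. This criterion and further ones are given in \cite[Section 4.2]{FR}.
\end{remark}

\section{Remaining questions}

Two other problems raised in \cite[Section 5]{FR} are not settled here. The first is the explicit rate when $N=2m$. Theorem \ref{thm:expansion} and the comparison between Dirichlet and Navier capacities in Proposition \ref{prop:local} remain valid in this dimension. However, $\D$ no longer embeds in $H^m_{loc}(\R^N)$, so the passage to the whole space is lost. The second is the case of Navier conditions on the hole. The perturbed energy space is then not a subspace of $V$, and identity \eqref{eq:key} is not available.

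\begin{thebibliography}{99}

\bibitem{AFHL} L. Abatangelo, V. Felli, L. Hillairet, C. L\'ena, Spectral stability under removal of small capacity sets and applications to Aharonov--Bohm operators, \emph{J. Spectr. Theory} 9 (2019), 379--427.

\bibitem{ALM} L. Abatangelo, C. L\'ena, P. Musolino, Ramification of multiple eigenvalues for the Dirichlet-Laplacian in perforated domains, \emph{J. Funct. Anal.} 283 (2022), 109718; Corrigendum, arXiv:2606.03996.

\bibitem{BO} I. Babu\v ska, J. E. Osborn, Finite element-Galerkin approximation of the eigenvalues and eigenvectors of selfadjoint problems, \emph{Math. Comp.} 52 (1989), 275--297.

\bibitem{BORS} A. Bisterzo, R. Ognibene, P. Roychowdhury, G. Siclari, On the stability of eigenvalues of varying bilinear forms in abstract Hilbertian settings and applications, arXiv:2608.16788.

\bibitem{BS} A. Bisterzo, G. Siclari, Quantitative spectral stability for operators with compact resolvent, \emph{Calc. Var. Partial Differential Equations} 64 (2025), 178; arXiv:2407.20809.

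\bibitem{Courtois} G. Courtois, Spectrum of manifolds with holes, \emph{J. Funct. Anal.} 134 (1995), 194--221.

\bibitem{FNO} V. Felli, B. Noris, R. Ognibene, Eigenvalues of the Laplacian with moving mixed boundary conditions: the case of disappearing Dirichlet region, \emph{Calc. Var. Partial Differential Equations} 60 (2021), 12.

\bibitem{FR} V. Felli, G. Romani, Perturbed eigenvalues of polyharmonic operators in domains with small holes, \emph{Calc. Var. Partial Differential Equations} 62 (2023), 128; arXiv:2210.06360.

\bibitem{GGS} F. Gazzola, H.-Ch. Grunau, G. Sweers, \emph{Polyharmonic boundary value problems}, Lecture Notes in Math. 1991, Springer, 2010.

\bibitem{GGS2} F. Gazzola, H.-Ch. Grunau, G. Sweers, Optimal Sobolev and Hardy--Rellich constants under Navier boundary conditions, \emph{Ann. Mat. Pura Appl.} 189 (2010), 475--486.

\bibitem{John} F. John, The fundamental solution of linear elliptic differential equations with analytic coefficients, \emph{Comm. Pure Appl. Math.} 3 (1950), 273--304.

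\bibitem{KO} A. V. Knyazev, J. E. Osborn, New a priori FEM error estimates for eigenvalues, \emph{SIAM J. Numer. Anal.} 43 (2006), 2647--2667.

\bibitem{Kozlov} V. Kozlov, Domain dependence of eigenvalues of elliptic type operators, \emph{Math. Ann.} 357 (2013), 1509--1539; arXiv:1203.2093.

\bibitem{Mathias} R. Mathias, Quadratic residual bounds for the Hermitian eigenvalue problem, \emph{SIAM J. Matrix Anal. Appl.} 19 (1998), 541--550.

\bibitem{Noll} A. Noll, Capacity in abstract Hilbert spaces and applications to higher order differential operators, \emph{Comm. Partial Differential Equations} 24 (1999), 759--775.

\end{thebibliography}

\end{document}
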